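# A short proof of the isoperimetric inequality for word overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be sets of words of length $n$ such that no nonempty suffix of a word in $A$ is a prefix of a word in $B$. Zakharov showed that the product of their densities is at most $n^n/(n+1)^{n+1}$. We give a short, self-contained proof with the same constant, by asking how far a random infinite word can be cut into suffixes of words in $A$.

## 1. Introduction

Let $\Omega$ be a finite alphabet and let $n\ge 1$. The *density* of a set $A\subseteq\Omega^n$ is $|A|/|\Omega|^n$. A pair $(A,B)$ of subsets of $\Omega^n$ is *non-overlapping* if no nonempty suffix of a word in $A$ is a prefix of a word in $B$. A word counts as a suffix and as a prefix of itself.

**Theorem 1** (Zakharov [8, Theorem 1.1]). *If $(A,B)$ is a non-overlapping pair with densities $\alpha$ and $\beta$, then*
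$$\alpha\beta\le \frac{n^n}{(n+1)^{n+1}}.$$

In [8], $\gamma(\alpha,n)$ denotes the largest possible $\beta$ for a given $\alpha$, and the theorem is stated in the equivalent form $\gamma(\alpha,n)\le\big(\frac{n}{n+1}\big)^{n+1}\frac1{\alpha n}$. In particular, $\alpha\beta\le 1/(en)$.

### Previous work

As recounted in [8], Zakharov first proved the bound $(1+o(1))/n$. A simpler proof of a bound of the form $1/(2n)$ was then obtained by combining an argument of GPT 5.2 Pro, directed by Rybin, with an idea of Gladkov. The sharp constant was first derived by an OpenAI model directed by Gu.

The proof in [8] is the only proof of the sharp statement that I know of in the literature. It tracks two sequences of densities, for the suffixes of $A$ and for the words that do not overlap them, and relates the two by a system of $n$ convolution inequalities. It then sums these inequalities, weighted by the powers of a root of an auxiliary polynomial, and estimates the resulting double sum.

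The same constant appears in Levenshtein's bound [6] on the density of a single non-overlapping code of length $n+1$. Blackburn [2] and Chee [3] recently reproved and refined that bound. They evaluate, at a root, a polynomial identity that comes from the structure theory of maximal non-overlapping codes [5, 7]. Along the way, Blackburn [2, Section 3.2] obtains a product inequality of the same shape as Theorem 1 for the generating polynomials of that theory.

### What is new

The contribution of this note is a simpler proof of Theorem 1. We define one sequence of probabilities $p_k$, and two uses of independence show that
$$p_{k+n}-p_{k+n+1}\ge\alpha\beta\,p_k .$$
The theorem follows by looking at the ratios $p_{k+1}/p_k$. The proof needs no convolution inequalities, generating functions, auxiliary roots, maximality or unique decomposition. As a by-product, Section 3 gives the optimal bound on $\beta$ for $\alpha\le 1/(n+1)$ and for $\alpha\ge (n/(n+1))^n$.

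The shape of the recurrence is borrowed from Levenshtein. In his proof (see [1, Theorem 2]), the probability of avoiding a non-overlapping code satisfies such a recurrence with equality. The final ratio argument is standard for delay difference inequalities (compare Erbe and Zhang [4]), and we give it in full. The new ingredient is the choice of $p_k$.

## 2. Proof of Theorem 1

We may assume that $\alpha,\beta>0$. Let $x_1,x_2,\dots$ be independent uniformly random letters of $\Omega$.

Call a nonempty suffix of a word in $A$ a *piece*. Call an integer $m\ge0$ a *cut* if $x_1\cdots x_m$ is a concatenation of pieces. Thus $0$ is always a cut, and whether $m$ is a cut depends only on $x_1,\dots,x_m$. For $k\ge 0$ put
$$p_k=\Pr(\text{there is a cut}\ge k).$$

**Step 1: $A$ creates cuts.** For every $k\ge0$,
$$\Pr(k+n\text{ is a cut})\ge\alpha\,p_k. \tag{1}$$

Pieces have length at most $n$, so the first cut $\ge k$, if there is one, is less than $k+n$. Condition on this first cut being $t$, an event that depends only on $x_1,\dots,x_t$. Then $x_{t+1}\cdots x_{k+n}$ is a uniformly random word of length between $1$ and $n$. It is distributed like a suffix of a uniformly random word of $\Omega^n$, so it is a piece with probability at least $\alpha$. When it is a piece, $k+n$ is a cut. Summing over $t$ gives (1).

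**Step 2: $B$ stops cuts.** For every $m\ge0$,
$$p_m-p_{m+1}=\Pr(m\text{ is the last cut})\ge\beta\,\Pr(m\text{ is a cut}). \tag{2}$$

The event $x_{m+1}\cdots x_{m+n}\in B$ has probability $\beta$ and is independent of whether $m$ is a cut. On this event there is no cut greater than $m$. Otherwise some piece would cover position $m+1$, and the part of that piece from position $m+1$ onward would be both a nonempty suffix of a word in $A$ and a prefix of a word in $B$. This gives (2).

**Step 3: take ratios.** The sequence $(p_k)$ is non-increasing with $p_0=1$, and (1) implies $p_{k+n}\ge\alpha p_k$. Hence every $p_k$ is positive, and $r_k=p_{k+1}/p_k$ lies in $(0,1]$. By (1) and (2), $\alpha\beta\,p_k\le p_{k+n}-p_{k+n+1}$. Dividing by $p_k$ gives
$$\alpha\beta\le r_k\,r_{k+1}\cdots r_{k+n-1}\,(1-r_{k+n}).$$
Put $r=\limsup_k r_k$, and let $k\to\infty$ along a subsequence on which $r_{k+n}\to r$. Each of the first $n$ factors has upper limit at most $r$, so
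$$\alpha\beta\le r^n(1-r)\le\frac{n^n}{(n+1)^{n+1}}. \tag{3}$$
The last inequality is AM–GM for the $n+1$ numbers $r/n,\dots,r/n,\,1-r$, whose sum is $1$. $\qquad\blacksquare$

## 3. A by-product: two exact ranges

This section is not needed for Theorem 1. Let $S\subseteq\Omega$ and $s=|S|/|\Omega|$. Zakharov [8] gives the following two non-overlapping pairs.

- $A=S^n$ and $B=(\Omega\setminus S)\times\Omega^{n-1}$. Here $\alpha=s^n$ and $\beta=1-\alpha^{1/n}$.
- $A=\Omega^{n-1}\times S$ and $B=(\Omega\setminus S)^n$. Here $\alpha=s$ and $\beta=(1-\alpha)^n$.

For the first pair $p_k=s^k$, and both (1) and (2) are equalities. Taking $s=n/(n+1)$ shows that the constant in Theorem 1 is best possible for every $n$. The proof above also shows that each pair is exactly optimal on a whole range of densities, which is not stated in [8] for general $n$.

**Corollary 2.** *Let $(A,B)$ be a non-overlapping pair with densities $\alpha$ and $\beta$.*

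*(i) If $\alpha\ge\big(\frac n{n+1}\big)^n$, and in particular if $\alpha\ge\frac12$, then $\beta\le1-\alpha^{1/n}$.*

*(ii) If $\alpha\le\frac1{n+1}$, then $\beta\le(1-\alpha)^n$.*

*Proof.* We may assume that $\alpha,\beta>0$.

(i) The inequality $p_{k+n}\ge\alpha p_k$ says that $r_k\cdots r_{k+n-1}\ge\alpha$ for all $k$. Hence $r\ge\alpha^{1/n}\ge n/(n+1)$. The function $y^n(1-y)$ is decreasing on $[n/(n+1),1]$, so (3) gives $\alpha\beta\le\alpha(1-\alpha^{1/n})$.

(ii) Suppose that $\beta>(1-\alpha)^n$. Then $\beta>\big(\frac n{n+1}\big)^n$. Reversing every word and exchanging $A$ with $B$ gives a non-overlapping pair with densities $\beta$ and $\alpha$. Applying (i) to this pair gives $\alpha\le1-\beta^{1/n}<\alpha$, a contradiction. $\qquad\blacksquare$
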